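\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[french,english]{babel}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1. #2.}\ }
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Exact asymptotics and symmetrization of Fisher-KPP fronts with fractional diffusion in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large time behaviour of solutions to monostable reaction-diffusion equations with fractional diffusion in periodic media. The solution is uniformly equivalent to a profile built from a periodic entire solution and from the discounted total mass. For localised data we find the exact order of the error, and we prove that the level sets, although they move exponentially fast, stay at bounded distance from an annulus. In homogeneous media their distance to a family of concentric spheres tends to zero.
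\end{abstract}

\selectlanguage{french}
\begin{abstract}
{\bf Asymptotique exacte et symétrisation des fronts de Fisher-KPP avec diffusion fractionnaire en milieu périodique.}
Nous donnons un équivalent uniforme de la solution en temps grand. Pour des données localisées, nous obtenons l'ordre exact de l'erreur et montrons que les ensembles de niveau restent à distance bornée d'une couronne.
\end{abstract}

\section*{Version française abrégée}
Soit $u$ une solution de $u_t+(-\Delta)^\alpha u=f(x,u)$, où $0<\alpha<1$ et où $f$ est monostable et périodique en $x$. Notons $\lambda_1<0$ la valeur propre principale périodique de l'opérateur linéarisé en $0$. Dans le cas logistique, les petits niveaux de $u$ sont à une distance de l'origine comparable à $e^{|\lambda_1|t/(d+2\alpha)}$ \cite{CCR}. Nous montrons que, si $u_0=o(|x|^{-d-2\alpha})$, alors
\[
u(x,t)\sim\Phi\big(x,\,m\,e^{|\lambda_1|t}|x|^{-d-2\alpha}\big)
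\]
uniformément en $x$. Ici $\Phi$ provient de la solution entière périodique issue de $0$, et $m$ est proportionnel à $\int_0^\infty e^{\lambda_1t}\|u(\cdot,t)\|_{L^1}dt$. Pour des données plus décroissantes, une séparation des échelles donne la vitesse de convergence optimale et l'isotropie du front à une erreur bornée près.

\selectlanguage{english}
\section{Introduction: Motivation and main results}

We study the position and the shape, for large times, of the level sets $E_\lambda(t)=\{x: u(x,t)=\lambda\}$ of the solution to
\begin{equation}\label{eq}
u_t+(-\Delta)^\alpha u=f(x,u),\quad x\in\R^d,\ t>0,\qquad u(\cdot,0)=u_0,
\end{equation}
where $\alpha\in(0,1)$, $0\leq u_0\leq M$ and $u_0\not\equiv0$. The function $f$ is measurable in $x$, periodic with respect to a lattice $\Z$, and bounded in $C^{1,1}([0,M])$ as a function of $u$. Set $\mu=f_u(\cdot,0)$. We assume throughout that
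\begin{itemize}
\item $f(x,0)=0\geq f(x,M)$;
\item the principal periodic eigenvalue $\lambda_1$ of $(-\Delta)^\alpha-\mu$ is negative;
\item \eqref{eq} has exactly one periodic steady solution $u_+$ with $0<u_+\leq M$.
\end{itemize}
The model case is $f=\mu(x)u-u^2$ with $\lambda_1<0$ and $M$ large, see \cite{BRR}. We require neither a sign for $\mu$ nor the KPP inequality $f\leq\mu u$. We write
\[
p=d+2\alpha,\qquad \kappa=|\lambda_1|,\qquad \gamma=\kappa/p .
\]

For $\alpha=1$, fronts have a finite speed, which in periodic media depends on the direction \cite{FG}. In homogeneous media, Jones's reflection argument \cite{J} keeps the level sets at bounded distance from spheres, but this distance need not tend to zero \cite{Ro}.

For $\alpha<1$, the exponent $\gamma$ was found by Cabré and Roquejoffre \cite{CR} in homogeneous media. Cabré, Coulon and Roquejoffre \cite{CCR} treated $f=\mu(x)u-u^2$ with $\mu>0$ and $u_0=O(|x|^{-p})$. They showed that $|x|$ lies between two constant multiples of $e^{\gamma t}$ on $E_\lambda(t)$ when $\lambda<\min\mu$, with a proof written for $\alpha<1/2$, and they suggested the range $\lambda<\min u_+$. The exponent was later obtained for more general periodic equations by singular limits \cite{Le,ST}, and bounds up to constant factors were proved on lattices and for convolution operators \cite{Hu1,Hu2}. We know of no exact constant for \eqref{eq} in a periodic medium.

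The most precise result in homogeneous media is due to Roquejoffre and Tarfulea \cite{RT}. For KPP nonlinearities and exponentially decaying data, they prove that $|x|=q_\lambda e^{\gamma t}(1+O(e^{-\delta t}))$ on $E_\lambda(t)$, for some $q_\lambda,\delta>0$. They leave open the case of algebraically decaying data, and a theorem of Jones type for the level sets before rescaling. We address both questions, directly in periodic media.

Write $L=(-\Delta)^\alpha$. Its kernel is $K(h)=C_{d,\alpha}|h|^{-p}$, where
\[
C_{d,s}=-\frac{4^s\,\Gamma(d/2+s)}{\pi^{d/2}\,\Gamma(-s)},\qquad C_{d,1}=0 .
\]
Let $H=L-\mu+\kappa$ and $S_t=e^{-tH}$. Let $\av{\cdot}$ be the average over a periodicity cell $Q$, and let $\phi>0$ be the periodic solution of $H\phi=0$ with $\av{\phi^2}=1$. By Lemma \ref{profile} below, there is a unique $\Phi(x,z)\in[0,M]$, periodic in $x$, such that
\[
\Phi(x,e^{\kappa t})\ \text{ solves the equation in \eqref{eq} for all }t\in\R,\qquad \Phi(x,z)=z\phi(x)+O(z^2)\ \text{ as }z\to0 .
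\]
It increases in $z$ from $0$ to $\Phi(\cdot,\infty)=u_+$. Finally, set
\begin{equation}\label{m}
m=C_{d,\alpha}\av\phi\int_0^\infty e^{-\kappa t}\int_{\R^d}u(x,t)\,dx\,dt .
\end{equation}

\begin{theorem}\label{thm1}
Assume that $u_0=O(|x|^{-p})$. Then $0<m<\infty$ and, with $a(\cdot,t)=\phi^{-1}S_t(|\cdot|^pu_0)\geq0$,
\begin{equation}\label{main}
\lim_{t\to\infty}\ \sup_{x\in\R^d}\left|\frac{u(x,t)}{\Phi\big(x,(m+a(x,t))\,e^{\kappa t}|x|^{-p}\big)}-1\right|=0 .
\end{equation}
Assume moreover that $|x|^pu_0(x)\to\ell$ as $|x|\to\infty$. Then $a$ may be replaced by $\ell\av\phi$ in \eqref{main}. For $\lambda\in(0,\max u_+)$, define $c_\lambda(x)$ by $\Phi\big(x,(m+\ell\av\phi)c_\lambda(x)^{-p}\big)=\lambda$ if $u_+(x)>\lambda$, and $c_\lambda(x)=0$ otherwise. Then, in the Hausdorff distance,
\[
e^{-\gamma t}E_\lambda(t)\longrightarrow\{c_\lambda^-\leq|x|\leq c_\lambda^+\},\qquad c_\lambda^-=\min c_\lambda,\quad c_\lambda^+=\max c_\lambda .
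\]
\end{theorem}

The second result concerns the level sets themselves, with no rescaling.

\begin{theorem}\label{thm2}
Assume that $u_0=O(|x|^{-p-2})$.

\noindent{\rm(i)} Let $\lambda\in(0,\max u_+)$, $\lambda\neq\min u_+$. There are radii $r^\pm(t)$ such that the Hausdorff distance between $E_\lambda(t)$ and $\{r^-(t)\leq|x|\leq r^+(t)\}$ stays bounded as $t\to\infty$. If $\lambda>\min u_+$, then $r^-=0$.

\noindent{\rm(ii)} If $f$ does not depend on $x$, there is $x_\infty\in\R^d$ such that, for every $\lambda\in(0,u_+)$, the Hausdorff distance between $E_\lambda(t)$ and a sphere $\{|x-x_\infty|=r(t)\}$ tends to $0$.
\end{theorem}

To state the rate, let $g$ be the smallest positive periodic eigenvalue of $H$ which has an eigenfunction of nonzero mean ($g=\infty$ when $\mu$ is constant). Put
\[
\beta=-\av\phi^2\,\frac{C_{d,2\alpha}}{C_{d,\alpha}},\qquad
\eps(t)=e^{-2\alpha\gamma t}\Big(1+\int_0^te^{(2\alpha\gamma-g)s}ds\Big).
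\]
Note that $\beta$ has the sign of $\alpha-1/2$.

\begin{theorem}\label{thm3}
Assume that $u_0=O(|x|^{-p-2})$ and let $\Lambda\geq1$. As $t\to\infty$,
\begin{equation}\label{rate}
\mathcal E(t):=\sup_{|x|\geq e^{\gamma t}/\Lambda}\left|\frac{u(x,t)}{\Phi\big(x,\,m\,e^{\kappa t}|x|^{-p}(1+\beta t|x|^{-2\alpha})\big)}-1\right|=O\big(e^{-\gamma t}+\eps(t)\big).
\end{equation}
This order is exact: $\liminf_{t\to\infty}\mathcal E(t)/(e^{-\gamma t}+\eps(t))>0$ for every $u_0$ if $\alpha\leq1/2$, and for all but finitely many lattice translates of every $u_0$ if $\alpha>1/2$. The nonzero radii in Theorem \ref{thm2}{\rm(i)} satisfy
\begin{equation}\label{radii}
r^\pm(t)=c_\lambda^\pm e^{\gamma t}+\frac\beta p\,t\,\big(c_\lambda^\pm e^{\gamma t}\big)^{1-2\alpha}+O\big(1+e^{\gamma t}\eps(t)\big).
\end{equation}
\end{theorem}

Suppose for instance that $g>\gamma$, as in homogeneous media. Then $r^\pm(t)=c_\lambda^\pm e^{\gamma t}+O(1)$ when $\alpha\geq1/2$. When $\alpha<1/2$, the front lags behind $c_\lambda^\pm e^{\gamma t}$ by a distance of exact order $te^{(1-2\alpha)\gamma t}$.

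Several ingredients come from earlier work. The rough bounds of Lemma \ref{rough} adapt the barriers of \cite{CCR}. Henderson \cite{He} used the periodic entire solution as a profile for the classical equation with slowly decaying data. The discounted mass appears as a tail coefficient at fixed time in \cite{Hu2}, for a convolution equation on the line. The Bloch type decomposition and the corrector of Section \ref{sec3} are classical tools of homogenization. Our main new steps are a localisation estimate which is uniform in time, and an iteration which improves the isotropy of the solution without using reflections.

\section{The proof of Theorem \ref{thm1}}

Let $R=R(t)=e^{\gamma t}$, $N(x,s)=f(x,s)-\mu(x)s$, $v=e^{-\kappa t}u$ and $\M(t)=\int v(x,t)dx$. Then
\begin{equation}\label{eqv}
v_t+Hv=e^{-\kappa t}N(x,u),\qquad |N_u(x,s)|\leq Cs .
\end{equation}
The positive constants $C,c,\sigma$ never depend on $x$, $t$ or the scales $r,\rho$ used below, and $\|\cdot\|$ is the supremum norm or the associated operator norm.

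Solutions are bounded mild solutions, and differential inequalities are meant in the sense of distributions. We use the following standard facts. The comparison principle holds, also in a ball when the functions are ordered outside a smaller ball (by Kato's inequality). Bounded solutions are uniformly Hölder continuous for $t\geq1$, so their lattice and time translates subconverge to entire solutions. Steady solutions and periodic eigenfunctions are $C^\alpha$. The kernel of $e^{-L}$ is comparable to $(1+|x|)^{-p}$ \cite{BG}, so that $u(x,1)\geq c(1+|x|)^{-p}$. The kernel of $S_t$ is positive, and $\|S_t\|\leq C$ because $S_t\phi=\phi$. For periodic $b$, the spectral theorem and the smoothing of $S_t$ give
\begin{equation}\label{gap}
\|S_tb-\av{b\phi}\phi\|\leq Ce^{-\sigma t}\|b\|,\qquad \|S_t1-\av\phi\phi\|\leq Ce^{-gt}.
\end{equation}

We also need a commutator estimate. If $|\psi|+|\nabla\psi|+|\nabla^2\psi|\leq C(1+|x|)^{-p}$, $\psi_r=\psi(\cdot/r)$ and $r\geq1$, then
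\begin{equation}\label{comm}
|L(b\psi_r)-\psi_rLb|\leq C\|b\|_{C^\alpha}\,r^{-\alpha}(1+|x|/r)^{-p}.
\end{equation}
Indeed, the difference equals $bL\psi_r-\int K(h)(b(x+h)-b(x))(\psi_r(x+h)-\psi_r(x))dh$. Put $h=rh'$, use $|b(x+h)-b(x)|\leq2\|b\|_{C^\alpha}r^\alpha\min(1,|h'|^\alpha)$, and treat $|h'|<1$ and $|h'|>1$ separately.

\step{1}{The profile}
Entire solutions below take values in $[0,M]$ and are not assumed to be periodic.

\begin{lemma}\label{profile}
The function $\Phi$ exists. For $z>0$, $\Phi(x,ze^{\kappa t})$ is the only entire solution equal to $ze^{\kappa t}\phi+O(e^{2\kappa t})$, uniformly in $x$, as $t\to-\infty$. For every $Z>0$,
\begin{equation}\label{bilip}
C_Z^{-1}\leq\frac{\Phi(x,z')-\Phi(x,z)}{z'-z}\leq C_Z\qquad(0\leq z<z'\leq Z),
\end{equation}
and $\Phi(\cdot,z)\to u_+$ uniformly as $z\to\infty$. The only entire solution with positive infimum is $u_+$. The principal periodic eigenvalue $\nu$ of $L-f_u(x,u_+)$ is nonnegative.
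\end{lemma}

\begin{proof}
For $C_1$ large, $\phi\,(e^{\kappa t}\pm C_1e^{2\kappa t})$ are a supersolution and a subsolution for very negative $t$. Solving from time $-n$ with datum $e^{-\kappa n}\phi$ and letting $n\to\infty$ gives $\Phi$.

Let $U,U'$ be entire solutions with the stated behaviour and parameters $z\leq z'\leq Z$. Then $w=e^{-\kappa t}(U'-U)$ solves $w_t+Hw=qw$ with $|q|\leq Ce^{\kappa t}$, and $w/\phi\to z'-z$ as $t\to-\infty$. Comparison with multiples of $\phi\exp(\pm C\kappa^{-1}e^{\kappa t})$ gives uniqueness and \eqref{bilip}. The monotone limit of $\Phi$ is a positive periodic steady solution, hence it is $u_+$.

An entire solution with positive infimum lies above $\Phi(x,ze^{\kappa t})$ for every $z$. It also lies below the solution started from $M$ at any earlier time, and that solution decreases to $u_+$. So it equals $u_+$.

Let $\phi_+>0$ be the eigenfunction associated with $\nu$. The positive function $y(t)=\av{\phi_+(u_+-\Phi(\cdot,e^{\kappa t}))}$ tends to $0$ and satisfies $y'=(-\nu+o(1))y$. Thus $\nu\geq0$.
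\end{proof}

\step{2}{Rough bounds}

\begin{lemma}\label{rough}
We have $u\leq C\min(1,(R/|x|)^p)$ for $t\geq0$, and $u\geq c\min(1,(R/|x|)^p)$ for $t\geq1$. Moreover $u(x,t)-u_+(x)\to0$ as $R/(1+|x|)\to\infty$.
\end{lemma}

\begin{proof}
Choose $C_0$ with $|N(x,\phi s)|\leq\kappa C_0\phi s^2$. Let $U=\phi(x)\psi(\xi)$, where $\xi=x/r(t)$ and $r'/r=\gamma\pm Br^{-\alpha}$. If $r(0)$ is large in terms of $B$, then $r$ is comparable to $R$. If $\psi$ is as in \eqref{comm} and is comparable to $(1+|\xi|)^{-p}$, then
\[
\phi^{-1}(U_t+LU-\mu U)=-(\gamma\pm Br^{-\alpha})\,\xi\cdot\nabla\psi-\kappa\psi+O(r^{-\alpha}\psi).
\]

For the upper bound, take the sign $+$ and $\psi=(b|\xi|^p-C_0)^{-1}$ for $|\xi|\geq1$. With $b>C_0$ close to $C_0$, we can extend $\psi$ smoothly so that $\psi\min\phi>M$ for $|\xi|\leq1$. Where $U\leq M$ we have $-\xi\cdot\nabla\psi=p(\psi+C_0\psi^2)$, so the right side is at least $\kappa C_0\psi^2$ for large $B$. Hence $\min(U,M)$ is a supersolution. It lies above $u_0$ if $r(0)$ is large.

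For the lower bound, take the sign $-$ and $\psi=\epsilon/(1+(1+|\xi|^2)^{p/2})$, so that $-\xi\cdot\nabla\psi\leq p(\psi-\psi^2/\epsilon)$. For $B$ and then $r(0)$ large, independently of $\epsilon$, the right side is at most $-\kappa\psi^2/(2\epsilon)$. For small $\epsilon$, $U$ is therefore a subsolution, and $U(\cdot,0)\leq u(\cdot,1)$.

If $R(t_n)/(1+|k_n|)\to\infty$ with $k_n\in\Z$, every limit of $u(\cdot+k_n,\cdot+t_n)$ is an entire solution with positive infimum. It equals $u_+$ by Lemma \ref{profile}.
\end{proof}

It follows that
\begin{equation}\label{mass}
cR^{-2\alpha}\leq\M(t)\leq CR^{-2\alpha},\qquad \int|y|^\alpha v(y,t)\,dy\leq CR^{-\alpha}\qquad(t\geq0).
\end{equation}
In particular $0<m<\infty$. Set $A(\cdot,t)=C_{d,\alpha}\int_0^t\M(s)S_{t-s}1\,ds$. By \eqref{gap} and \eqref{mass},
\begin{equation}\label{A}
\|A(\cdot,t)-m\phi\|\leq C\eps(t).
\end{equation}

\step{3}{Localisation}
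Fix a large $\Lambda$, on which constants may depend. For $\rho\geq1$, define $T_\rho$ by $R(T_\rho)=\Lambda\rho$. We call a coefficient $q(x,t)$ \emph{admissible at scale $\rho$} if
\[
|q|\leq C\min(1,e^{\kappa(t-T_\rho)})\quad\text{for all }t,\qquad q\leq N_u(x,u_+)+\kappa\quad\text{for }t>T_\rho .
\]
By Lemma \ref{rough}, we may take $\Lambda$ so large that
\begin{equation}\label{margin}
\operatorname{Lip}(N_u)\,|u-u_+|\leq\kappa/8\qquad\text{for }|x|\leq2\rho,\ t\geq T_\rho,
\end{equation}
where $\operatorname{Lip}$ is the Lipschitz constant in $u$.

Let $\varphi=C_1\phi\exp(C_1e^{\kappa(t-T_\rho)})$ for $t\leq T_\rho$ and $\varphi=C_2\phi_+$ for $t>T_\rho$. We choose $C_1$, then $C_2$, large, so that the jump at $T_\rho$ is upward. Since $H\phi_+=(\nu+N_u(x,u_+)+\kappa)\phi_+$ and $\nu\geq0$, every admissible $q$ satisfies
\begin{equation}\label{varphi}
\varphi_t+H\varphi\geq q\varphi,\qquad \varphi\geq1,\qquad\|\varphi(\cdot,t)\|_{C^\alpha}\leq C .
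\end{equation}

\begin{lemma}\label{local}
Let $B=B(x_0,r)$ with $r\geq1$. Let $w$ be bounded on $\R^d\times[0,T]$ and solve $w_t+Hw=qw+F$ in $B\times(0,T]$, with $q$ admissible there at some scale. Then
\[
|w(x_0,T)|\leq C\Big(\sup_B|w(\cdot,0)|+\int_0^T\sup_B|F|\,dt+Tr^{-\alpha}\|w\|\Big).
\]
\end{lemma}

\begin{proof}
Take $\psi\in C_c^\infty(B_{1/2})$ with $0\leq\psi\leq1=\psi(0)$. By \eqref{comm} and \eqref{varphi},
\[
\varphi\Big(\|w\|\big(1-\psi_r(x-x_0)\big)+\sup_B|w(\cdot,0)|+\int_0^t\sup_B|F|+Ctr^{-\alpha}\|w\|\Big)
\]
is a supersolution in $B$ for the equations of $w$ and $-w$. It dominates $|w|$ at $t=0$ and outside $B(x_0,r/2)$.
\end{proof}

\step{4}{The tail}
We claim that, for all $x\neq0$ and $t\geq0$,
\begin{equation}\label{tail}
\big||x|^pv-A-\phi a\big|\leq C\big((R/|x|)^p+|x|^{-\alpha/4}\big).
\end{equation}
The left side is bounded. So it suffices to consider a point $(x_0,T)$ with $\rho=|x_0|$ large and $R(T)\leq\rho$. The function $w=\rho^pv\one_{|x|>\rho/2}-A-\phi a$ is bounded independently of $\rho$. In $B(x_0,\sqrt\rho)$ we have $w(\cdot,0)=O(\rho^{-1/2})$ and
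\[
w_t+Hw=\rho^pe^{-\kappa t}N(x,u)+\int\big(\rho^pK(x-y)\one_{|y|<\rho/2}-C_{d,\alpha}\big)v(y,t)\,dy .
\]
The first term on the right is $O((R/\rho)^p)$. The bracket is $O(\rho^{-1/2}+(|y|/\rho)^\alpha)$, so the integral is $O(\rho^{-\alpha/2}R^{-\alpha})$ by \eqref{mass}. Since $T\leq C\ln\rho$, Lemma \ref{local} with $q=0$ gives \eqref{tail}.

\step{5}{Conclusion}
We first check, by the classical Choquet--Deny argument, that if $\phi b$ is a bounded solution of $w_t+Hw=0$ on $\R^d\times\R$, then $b$ is constant. Let $k\in\Z$ and $b_k=b(\cdot+k,\cdot)-b$, and suppose that $\sup b_k>0$. After translating along a maximising sequence and passing to the limit, we may assume that the supremum is attained at time $0$. Now $b_k(\cdot,0)=\phi^{-1}S_1(\phi b_k(\cdot,-1))$ is an average with positive density. So $b_k(\cdot,-1)$ is a positive constant, which contradicts the boundedness of $b$. Using $\pm k$, we see that $b$ is periodic. It is then constant by \eqref{gap}.

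To prove \eqref{main}, consider $t_n\to\infty$ and $x_n$ with $(R(t_n)/|x_n|)^p\to z\in[0,\infty]$. If $z=\infty$, the numerator and the denominator are both $u_+(x_n)+o(1)$. If $z=0$, the ratio tends to $1$ by \eqref{tail}, \eqref{A} and $\Phi(x,s)\sim s\phi(x)$. Otherwise, choose $k_n\in\Z$ with $x_n-k_n$ bounded. Along a subsequence, $u(\cdot+k_n,\cdot+t_n)$ converges locally uniformly to an entire solution $U$, and $a(\cdot+k_n,\cdot+t_n)$ converges to a constant $a_\infty$. By \eqref{tail} and \eqref{A},
\[
|U-(m+a_\infty)ze^{\kappa t}\phi|\leq Ce^{2\kappa t}.
\]
Hence $U=\Phi(x,(m+a_\infty)ze^{\kappa t})$ by Lemma \ref{profile}, and \eqref{main} follows.

Suppose that $|x|^pu_0\to\ell$. Apply Lemma \ref{local} to $S_t(|\cdot|^pu_0-\ell)$ with $r=|x_0|/2$. It shows that $a\to\ell\av\phi$ uniformly in $|x|\geq R/\Lambda$, for every $\Lambda$. The value of $a$ is irrelevant when $|x|/R\to0$. So $a$ may be replaced by $\ell\av\phi$.

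The function $c_\lambda$ is continuous and periodic, and $c_\lambda^+>0$. The sets $E_\lambda(t)/R$ are uniformly bounded. If $x_n\in E_\lambda(t_n)$, $x_n/R(t_n)\to\xi$ and $x_n\to y$ modulo $\Z$, then \eqref{main} gives $|\xi|=c_\lambda(y)$. Conversely, let $c_\lambda^-\leq|\xi|\leq c_\lambda^+$ and $\epsilon>0$. For large $t$, the ball $B(R\xi,\epsilon R)$ contains a point where $u>\lambda$, congruent to a maximum point of $c_\lambda$. It also contains a point where $u<\lambda$, congruent to a minimum point. So it meets $E_\lambda(t)$. \qed

\section{The proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec3}

From now on $u_0=O(|x|^{-p-2})$. Since $v\leq MR^{-p}$, the bounds \eqref{diff} and \eqref{iso} at a point of modulus $\rho$ are trivial when $R\geq\rho^9$, and also when $\rho$ is bounded. In their proofs we may thus assume that $\rho$ is large and that times are $O(\ln\rho)$.

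\step{1}{Lattice differences}
Let $\delta_kw=w(\cdot+k)-w$ and $\omega_\rho(t)=\exp(-\frac{3\kappa}4(t-T_\rho)_+)$. For $k,k'$ in a bounded subset of $\Z$, $|x|\geq1$ and $t\geq0$, we claim that
\begin{equation}\label{diff}
|\delta_kv|\leq C|x|^{-p-1}\omega_{|x|}(t),\qquad|\delta_k\delta_{k'}v|\leq C|x|^{-p-2}.
\end{equation}

Suppose that the first bound holds with $p+s$ in place of $p+1$. This is true for $s=0$ by Lemma \ref{rough}. Let $|x_0|=\rho$, and let $\vartheta$ be a smooth cutoff at scale $\rho$, equal to $1$ in $B_{\rho/4}$ and supported in $B_{\rho/2}$. Put $w=(1-\vartheta)\delta_kv/\omega_\rho$. Since $|y|^{-p}\omega_{|y|}$ is nonincreasing in $|y|$, we have $\|w\|\leq C\rho^{-p-s}$. In $B(x_0,\rho/4)$,
\[
w_t+Hw=qw+\omega_\rho^{-1}\int K(x-y)\vartheta(y)\,\delta_kv(y,t)\,dy .
\]
Here $q$ is a difference quotient of $N$ plus $\frac{3\kappa}4\one_{t>T_\rho}$, and it is admissible by \eqref{margin}. Moving $\delta_k$ onto $K(x-\cdot)\vartheta$, we bound the source by
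\[
C\rho^{-p-1}\omega_\rho^{-1}\min(R^{-2\alpha},\rho^dR^{-p}),
\]
whose time integral is $O(\rho^{-p-1})$. Lemma \ref{local} gives $|w(x_0,t)|\leq C\rho^{-p-1}+C\rho^{-p-s-\alpha}\ln\rho$. So $s$ can be replaced by $\min(1,s+\alpha/2)$, and we reach $s=1$ in finitely many steps.

For the second bound, repeat the argument with $w=(1-\vartheta)\delta_k\delta_{k'}v$. The source coming from $\vartheta$ is now $O(\rho^{-p-2}\M)$. By Taylor's formula and the first bound,
\[
e^{-\kappa t}\delta_k\delta_{k'}N(x,u)=N_u(x,u)\,\delta_k\delta_{k'}v+O\big(e^{\kappa t}\rho^{-2p-2}\omega_\rho^2\big).
\]
Both sources have time integral $O(\rho^{-p-2})$, so the iteration reaches $s=2$.

\step{2}{Separation of scales}
Let $\eta\geq0$ be a radial Schwartz function of integral $1$, whose Fourier transform is supported in a ball much smaller than the nonzero vectors of the dual lattice. Define
\[
V(x,X,t)=|Q|\sum_{k\in\Z}\eta(X-x-k)\,v(x+k,t),\qquad \bar v(X,t)=\av{V(\cdot,X,t)}=(\eta*v)(X,t).
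\]
The function $V$ is periodic in $x$. By Poisson's formula, the weights $|Q|\eta(X-x-k)$ have sum $1$, and their $X$-derivatives of order $n$ annihilate polynomials in $k$ of degree less than $n$. Subtract from $v(x+k,t)$ its constant or affine interpolation at the points $x+k$ nearest to $X$. Then \eqref{diff} and the rapid decay of $\eta$ give, for $\rho=|X|\geq1$,
\begin{gather}
|V|\leq C\rho^{-p},\qquad|\nabla_XV|\leq C\rho^{-p-1}\omega_\rho,\qquad|\nabla_X^2V|\leq C\rho^{-p-2},\label{Vder}\\
|Q|\sum_k\eta(X-x-k)|v(x+k,t)-V|^2\leq C\rho^{-2p-2}\omega_\rho^2,\qquad|v(X,t)-V(X,X,t)|\leq C\rho^{-p-2}.\label{Vvar}
\end{gather}
The last bound uses that $\eta$ is even.

Let $D$ be the Fourier multiplier on periodic functions with symbol $-2\alpha i|j|^{2\alpha-2}j$ for $j\neq0$, and $0$ for $j=0$. We claim that, for each fixed $X$,
\begin{equation}\label{lift}
V_t+HV=e^{-\kappa t}N(x,e^{\kappa t}V)-L\bar v(X,t)-D\cdot\nabla_XV+O(\rho^{-p-2}),
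\end{equation}
where $H$ and $D$ act in $x$.

To see this, apply the map $v\mapsto V$ to \eqref{eqv}. The map commutes with multiplication by $\mu$. By Taylor's formula and \eqref{Vvar}, it commutes with the nonlinearity up to $O(e^{\kappa t}\rho^{-2p-2}\omega_\rho^2)=O(\rho^{-p-2})$. It sends $e^{i\zeta\cdot x}$ to $\sum_j\hat\eta(\zeta-j)e^{ij\cdot x+i(\zeta-j)\cdot X}$, where $j$ runs over the dual lattice. Hence it turns $L$ into multiplication by $|j+\xi|^{2\alpha}$ on the mode $e^{ij\cdot x+i\xi\cdot X}$, where $\xi\in\operatorname{supp}\hat\eta$. The modes $j=0$ give $L\bar v$. For $j\neq0$,
\[
|j+\xi|^{2\alpha}=|j|^{2\alpha}+2\alpha|j|^{2\alpha-2}j\cdot\xi+\sum_{l,n}\xi_l\xi_n\,s_{ln}(j,\xi).
\]
The first two terms give $L_xV$ and $D\cdot\nabla_XV$. Each $s_{ln}$ extends to a smooth function on $\R^d\times\R^d$ which vanishes near $j=0$, has compact support in $\xi$, and is a symbol of order $2\alpha-2<0$ in $j$. Its convolution kernel is therefore integrable in $x$, with an $L^1_x$ norm that decays rapidly in $X$. This kernel acts on $\nabla_X^2V$, so it contributes $O(\rho^{-p-2})$. This proves \eqref{lift}.

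Next, Lemma \ref{local} gives $a\leq C|x|^{-\alpha/4}$ for $|x|\geq R$. With \eqref{tail} and \eqref{A} we obtain, for some small $\sigma<2-2\alpha$ and all $X\neq0$,
\begin{equation}\label{close}
|V-m\phi(x)\rho^{-p}|\leq C\rho^{-p}\theta_\rho(t),\qquad\theta_\rho=R^{-\sigma}+(R/\rho)^\sigma .
\end{equation}
(This is trivial when $\rho\leq CR$.) Every positive power of $\theta_\rho$ is bounded on $[0,T_\rho]$ and has bounded integral there, uniformly in $\rho\geq1$.

The next lemma shows that the drift in \eqref{lift} does not accumulate in time.

\begin{lemma}\label{drift}
Let $q$ be periodic and admissible at scale $\rho=|X|$, and let $P(t,s)$ be the evolution operator of $\partial_t+H-q$ on periodic functions. Then $\|P(t,s)\|\leq C$ and
\[
\Big\|\int_0^tP(t,s)\,D\cdot\nabla_XV(\cdot,X,s)\,ds\Big\|\leq C\rho^{-p-1}.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{varphi}. Since $D$ has order $2\alpha-1<\alpha$, the function $D\phi$ is bounded, and $\|e^{-tL}D\|\leq Ct^{-1/2}$ for $t\leq1$. By Duhamel's formula, $\|P(t,s)D\|\leq C(1+(t-s)^{-1/2})$.

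By \eqref{Vder}, the times $s>T_\rho$ contribute $O(\rho^{-p-1})$. For $s\leq T_\rho$, interpolation between \eqref{close} and \eqref{Vder} in $B(X,\rho/2)$ gives
\[
\nabla_XV=m\phi\,\nabla|X|^{-p}+O(\rho^{-p-1}\theta_\rho^{1/2}).
\]
The error term again contributes $O(\rho^{-p-1})$. Finally, $D$ is antisymmetric, so $\av{\phi D\phi}=0$. By \eqref{gap}, $D\phi=H\chi$ for some bounded periodic $\chi$. With $t'=\min(t,T_\rho)$,
\[
\int_0^{t'}P(t,s)D\phi\,ds=P(t,t')\chi-P(t,0)\chi+\int_0^{t'}P(t,s)(q\chi)\,ds=O(1).\qedhere
\]
\end{proof}

\step{3}{Isotropy}
For $\rho=|X|$ and a bounded integrable function $w$ which is $C^2$ near $X$, put
\begin{equation}\label{G}
\G w(X):=-Lw(X)-K(X)\int w=\mathrm{PV}\!\!\int K(h)\big(w(X+h)\one_{|h|<\rho/2}-w(X)\big)dh+\int J(X,Y)w(Y)\,dY,
\end{equation}
where
\[
J(X,Y)=K(X-Y)\one_{|X-Y|>\rho/2}-K(X)=O\big(\rho^{-p}\min(1,|Y|/\rho)\big).
\]
Suppose that $|w|\leq C\theta\rho^{-p}$ and $|\nabla^2w|\leq C\rho^{-p-2}$ in $B(X,\rho/2)$, with $\theta\leq C$. The second differences of $w$ at $X$ are then $O(\rho^{-p}\min(\theta,|h|^2/\rho^2))$. Hence
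\begin{equation}\label{pv}
\text{the principal value in \eqref{G} is }O(\theta^{1-\alpha}\rho^{-p-2\alpha}).
\end{equation}

We now prove that, uniformly over orthogonal matrices $\Omega$ and $t\geq0$,
\begin{equation}\label{iso}
|V(x,X,t)-V(x,\Omega X,t)|\leq C(1+|X|)^{-p-1}.
\end{equation}
Suppose that this holds with $p+s$ in place of $p+1$, where $s\in[0,1]$. It does for $s=0$. Let $W_\Omega(Y,t)=\bar v(Y,t)-\bar v(\Omega Y,t)$. Since also $|W_\Omega|\leq Me^{-\kappa t}$, we have
\begin{equation}\label{Wint}
\int_0^\infty|W_\Omega(Y,t)|\,dt\leq C(1+|Y|)^{-p-s}\ln(2+|Y|).
\end{equation}
The function $W_\Omega(\cdot,t)$ has integral zero, so $-LW_\Omega=\G W_\Omega$. Let $s'=\min(1,s+\alpha/2)$ and $T\leq C\ln\rho$. Use \eqref{pv} with $\theta=\rho^{-s}$, and the bound $|J|\leq C\rho^{-p-s'}|Y|^{s'}$. This gives
\begin{equation}\label{LW}
\begin{split}
\int_0^T|LW_\Omega(X,t)|\,dt&\leq C\rho^{-p-2\alpha-(1-\alpha)s}\ln\rho+C\rho^{-p-s'}\int\frac{|Y|^{s'}\ln(2+|Y|)}{(1+|Y|)^{p+s}}\,dY\\
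&\leq C\rho^{-p-s'},
\end{split}
\end{equation}
because $2\alpha+(1-\alpha)s\geq s+\alpha>s'$ and $s'-s<2\alpha$.

Subtract the equations \eqref{lift} at $X$ and at $\Omega X$. The difference $w=V(\cdot,X,\cdot)-V(\cdot,\Omega X,\cdot)$ solves $w_t+Hw=qw-LW_\Omega(X,t)$, up to two drift terms and $O(\rho^{-p-2})$. Its initial value is $O(\rho^{-p-2})$. The coefficient $q$ is a difference quotient of $N$ between two values of $e^{\kappa t}V$. These values are averages of $u$ over $x+\Z$, with all but $o(1)$ of the weight in $B_{2\rho}$. So $q$ is admissible for large $\rho$, by \eqref{Vder} and \eqref{margin}. Lemma \ref{drift} and \eqref{LW} give $|w|\leq C\rho^{-p-s'}$.

After finitely many steps we obtain \eqref{iso}, and then \eqref{Wint} and \eqref{LW} with $s=s'=1$.

\step{4}{Proof of Theorem \ref{thm2}{\rm(i)}}
Enlarge $\Lambda$ so that those of $c_\lambda^\pm$ which are nonzero lie in $(2/\Lambda,\Lambda/2)$. Fix a unit vector $e_1$ and let $U(x,\rho,t)=e^{\kappa t}V(x,\rho e_1,t)$. By \eqref{Vvar} and \eqref{iso},
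\begin{equation}\label{radial}
u(x,t)=U(x,|x|,t)+O(1/R)\qquad\text{for }R/\Lambda\leq|x|\leq\Lambda R .
\end{equation}
For $\rho$ comparable to $R$, Theorem \ref{thm1} gives $U-\Phi(x,m(R/\rho)^p)\to0$ uniformly, and \eqref{Vder} gives $|\partial_\rho^2U|\leq CR^{-2}$. By \eqref{bilip} and Taylor's formula, $\epsilon R\,\partial_\rho U\leq-c\epsilon+C\epsilon^2+o(1)$ for each small $\epsilon>0$. Thus, for large $t$,
\begin{equation}\label{slope}
\partial_\rho U\leq-c/R\qquad\text{for }R/\Lambda\leq\rho\leq\Lambda R .
\end{equation}

Let $\lambda<\min u_+$. Define $r^\pm(t)$ in this range by
\[
\max_xU(x,r^+,t)=\lambda=\min_xU(x,r^-,t),
\]
and let the extrema be attained at $x^+$ and $x^-$. Then $r^\pm/R\to c_\lambda^\pm$. There is a constant $C$ such that, for large $t$:
\begin{itemize}
\item $u<\lambda$ if $|x|>r^++C$, and $u>\lambda$ if $|x|<r^--C$;
\item $u>\lambda$ if $x\in x^++\Z$ and $|x|<r^+-C$, and $u<\lambda$ if $x\in x^-+\Z$ and $|x|>r^-+C$.
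\end{itemize}
For $R/\Lambda\leq|x|\leq\Lambda R$ this follows from \eqref{radial} and \eqref{slope}. Elsewhere it follows from \eqref{main} and \eqref{bilip}.

The first item places $E_\lambda(t)$ within distance $C$ of the annulus. By the second, every point of the annulus is at bounded distance from a point where $u>\lambda$ and from a point where $u<\lambda$. It is therefore at bounded distance from $E_\lambda(t)$.

If $\lambda>\min u_+$, the same argument applies with $r^-=0$ and $x^-$ a minimum point of $u_+$. Indeed, $u<\lambda$ on $x^-+\Z$ for large $t$, by \eqref{main}.

\step{5}{Proof of Theorem \ref{thm2}{\rm(ii)}}
The equation is now invariant under all translations. So the proof of \eqref{diff} works uniformly for all $k,k'\in B_1$. As in Step 2, this gives
\[
v=\bar v+O(\rho^{-p-2}),\qquad\bar v_t=e^{-\kappa t}N(e^{\kappa t}\bar v)-L\bar v+O(\rho^{-p-2}).
\]
By \eqref{Wint} with $s=1$, the first moment
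\[
\M_1(t)=\lim_{r\to\infty}\int_{B_r}Y\bar v(Y,t)\,dY=\frac12\int YW_{-I}(Y,t)\,dY
\]
is integrable on $(0,\infty)$. Moving the origin to a point $y$ changes $\M_1$ into $\M_1-y\M$, since the resulting boundary term is $O(r^{-2\alpha})$. We take as origin $x_\infty=\int_0^\infty\M_1dt\big/\int_0^\infty\M\,dt$, so that $\int_0^\infty\M_1\,dt=0$.

Let $T\to\infty$, with $\rho=|X|$ comparable to $R(T)$. We have
\[
J(X,Y)=-\nabla K(X)\cdot Y+O(\rho^{-p-1-\alpha}|Y|^{1+\alpha}),\qquad\int YW_\Omega\,dY=(I-\Omega^{-1})\M_1 .
\]
By \eqref{G}, \eqref{pv} with $\theta=1/\rho$, and \eqref{Wint}, the function $W=W_\Omega(X,\cdot)$ satisfies
\[
W'=qW-\nabla K(X)\cdot(I-\Omega^{-1})\M_1+F,\qquad|q(t)|\leq Ce^{-\kappa(T-t)},\qquad|W(0)|+\int_0^T|F|\,dt=o(\rho^{-p-1}).
\]
By dominated convergence, $\int_0^T\exp(-\int_0^tq)\,\M_1(t)\,dt\to0$, uniformly in $X$ and $\Omega$. Solving the equation, we get $W(T)=o(\rho^{-p-1})$. Thus
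\[
u(x,t)=e^{\kappa t}\bar v(|x|e_1,t)+o(1/R)\qquad\text{for }R/\Lambda\leq|x|\leq\Lambda R .
\]
Averaging \eqref{slope} in $x$ shows that $e^{\kappa t}\bar v(\rho e_1,t)$ has slope at most $-c/R$ in this range. Let $r(t)$ be the radius at which it equals $\lambda$. Then $u>\lambda$ for $|x|<r(t)-o(1)$ and $u<\lambda$ for $|x|>r(t)+o(1)$, which proves the claim. \qed

\step{6}{The expansion in Theorem \ref{thm3}}
Let $\rho=|X|$ be large and $T\leq T_\rho$. We first identify the source in \eqref{lift}:
\begin{equation}\label{source}
-L\bar v(X,t)=K(X)\M(t)+\frac{m\beta}{\av\phi}\,\rho^{-p-2\alpha}+F(t),\qquad\int_0^T|F|\,dt\leq C\rho^{-p}(\rho^{-1}+\rho^{-2\alpha}).
\end{equation}

By \eqref{LW} with $\Omega=-I$ and $s'=1$, we may replace $\bar v$ by its even part $\bar v^{\rm e}$. When $w$ is even, $J$ can be replaced in \eqref{G} by its even part in $Y$, which is $O(\rho^{-p}\min(1,|Y|^2/\rho^2))$. The right side of \eqref{G} then makes sense for even functions $w=O(|Y|^{-p})$, and we use it to define $\G w$. Take $w=\bar v^{\rm e}-m\av\phi|Y|^{-p}$. By \eqref{close}, \eqref{Vder} and \eqref{pv},
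\[
|\G w(X)|\leq C\rho^{-p-2\alpha}\theta_\rho^{1-\alpha},
\]
which has time integral $O(\rho^{-p-2\alpha})$.

It remains to compute $\G K$. Recall that, away from the origin, the inverse Fourier transform of $|\xi|^{2s}$ is $-C_{d,s}|X|^{-d-2s}$. Let $K_\tau=K\one_{|Y|>\tau}$. For $|X|>2\tau$, $\G K_\tau$ is the inverse Fourier transform of $|\xi|^{2\alpha}(\hat K_\tau(0)-\hat K_\tau(\xi))$. As $\tau\to0$, this function increases to $|\xi|^{4\alpha}$, while $\G K_\tau\to\G K$ locally uniformly away from $0$. Hence $\G K=-C_{d,2\alpha}|X|^{-p-2\alpha}$, and \eqref{source} follows.

Now let $z=m\rho^{-p}(1+\beta T\rho^{-2\alpha})$ and
\[
\Psi(\cdot,t)=\rho^{-p}A(\cdot,t)+\frac{m\beta}{\av\phi}\,\rho^{-p-2\alpha}\int_0^tS_s1\,ds-z\phi .
\]
Then $\Psi_t+H\Psi=-L\bar v(X,t)-F$. By \eqref{A} and \eqref{gap},
\[
\|\Psi(\cdot,t)\|\leq C\rho^{-p}\big(\eps(t)+(1+T-t)\rho^{-2\alpha}\big)\qquad(t\leq T).
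\]
Put $w=V(\cdot,X,t)-e^{-\kappa t}\Phi(\cdot,ze^{\kappa t})-\Psi$. We have $w(\cdot,0)=O(\rho^{-p-2}+z^2)=O(\rho^{-p-1})$ and, by \eqref{lift},
\[
w_t+Hw=q(w+\Psi)+F-D\cdot\nabla_XV+O(\rho^{-p-2}),\qquad|q|\leq Ce^{\kappa(t-T_\rho)} .
\]
Since $e^{2\alpha\gamma t}\eps(t)$ is nondecreasing and $2\alpha\gamma<\kappa$, Lemma \ref{drift} gives
\[
\|w(\cdot,T)\|\leq C\rho^{-p}(\rho^{-1}+\rho^{-2\alpha})+C\int_0^Te^{-\kappa(T-t)}\|\Psi(\cdot,t)\|\,dt\leq C\rho^{-p}\big(e^{-\gamma T}+\eps(T)\big).
\]
As $\Phi(x,ze^{\kappa T})$ is comparable to $e^{\kappa T}\rho^{-p}$, we conclude that
\[
e^{\kappa T}V(x,X,T)=\Phi(x,ze^{\kappa T})\big(1+O(e^{-\gamma T}+\eps(T))\big).
\]
Taking $X=x$ and using \eqref{Vvar} gives \eqref{rate}. Taking $X=r^\pm e_1$ and using \eqref{bilip} gives
\[
(R/r^\pm)^p\big(1+\beta t(r^\pm)^{-2\alpha}\big)=(c_\lambda^\pm)^{-p}+O(e^{-\gamma t}+\eps(t)),
\]
from which \eqref{radii} follows.

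\step{7}{Optimality}
Let $|x|\to\infty$ with $t$ fixed. Then \eqref{tail} and the bound on $a$ in Step 2 give $\mathcal E(t)\geq c\|A(\cdot,t)-m\phi\|$. If $g<\infty$, let $\phi_g$ be an eigenfunction for $g$ with positive mean. We have
\[
\av{(m\phi-A)\phi}=C_{d,\alpha}\av\phi\int_t^\infty\M(s)\,ds,\qquad\av{(A-m\phi)\phi_g}=C_{d,\alpha}\av{\phi_g}\int_0^te^{-g(t-s)}\M(s)\,ds .
\]
By \eqref{mass}, $\mathcal E\geq c\,\eps$. This settles the case $\alpha\leq1/2$, where $\eps(t)\geq e^{-\gamma t}$.

Let $\alpha>1/2$ and $k\in\Z\setminus\{0\}$. The solution $u(\cdot-k,t)$ has the same $m$ and the same $A$. So its error $\mathcal E_k$ also satisfies $\mathcal E_k\geq c\,\eps$. Evaluate it at $x=2Rk/|k|$, where $|x-k|=2R-|k|$. By \eqref{rate} for $u$ and by \eqref{bilip}, for large $t$,
\[
\mathcal E_k(t)\geq(c|k|-C)e^{-\gamma t}-C\eps(t),
\]
with $c$ and $C$ independent of $k$. When $|k|$ is large, the two lower bounds together give $\mathcal E_k\geq c(e^{-\gamma t}+\eps)$. \qed

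\section{Concluding remarks}

For $f=\mu(x)u-u^2$, it is suggested in \cite{CCR} that a transport equation attracts the rescaled solution. In the original variables that equation reads $u_t=\kappa u-u^2$, and its positive solutions tend to $\kappa$. On the other hand, testing the steady equation against $\phi$ gives $\av{\phi u_+(u_+-\kappa)}=0$, so $\max u_+>\kappa$ unless $\mu$ is constant. In a heterogeneous medium, the transport equation thus gives the right scale but not the uniform limit, which is described by $\Phi$. The annulus does not reduce to a sphere either: $c_\lambda^+/c_\lambda^-\to(\max\phi/\min\phi)^{1/p}>1$ as $\lambda\to0$.

The term $a$ in \eqref{main} cannot be replaced by a constant in general. If $u_0=b(x/|x|)|x|^{-p}$ for large $|x|$, with $b$ continuous and not constant, Lemma \ref{local} with $r=|x_0|^{1/2}$ gives $a=\av\phi\,b(x/|x|)+o(1)$ at the front. The limit shape is then not round. So Theorem \ref{thm2} needs an assumption beyond $u_0=O(|x|^{-p})$, although we do not claim that the exponent $p+2$ is the best one. The threshold level $\lambda=\min u_+$ is covered by Theorem \ref{thm1}, but we have not treated it in Theorem \ref{thm2}.

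\end{document}
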